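# Rate-optimal inference for the Hurst index of volatility: all $H\in(0,1)$, jumps and microstructure noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an adaptive estimator of the Hurst index $H$ of latent volatility and prove a feasible central limit theorem for every $H\in(0,1)$. The rate is $n^{-1/(4H+2)}$ for exact prices and $n^{-1/(8H+4)}$ under microstructure noise, and we prove matching lower bounds. Leverage is arbitrary and the price may jump. For $H<1/2$ the variance may also jump, with arbitrary activity. The volatility of volatility need only be progressively measurable and locally bounded.

## 1. Introduction

A log-price is observed at the times $j/n\in[0,1]$. Its spot variance is unobserved and behaves locally like a fractional Brownian motion of index $H$. The problem is to estimate $H$ at the optimal rate, with confidence intervals.

**Previous results.** The best limit theorem known to me is due to Chong, Hoffmann, Liu, Rosenbaum and Szymanski [1, Theorems 2.2 and 3.3]. They obtain a mixed normal limit at rate $n^{-1/(4H+2)}$ under four restrictions:

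- $H<1/2$;
- price and variance are continuous;
- prices are observed without noise;
- the squared volatility-of-volatility coefficients are themselves Volterra processes.

Their Remark 2.1 conjectures an extension to $H<3/4$, and leaves open both $H\ge 3/4$ and the treatment of jumps. The rate is minimax in noise-free models, by [2] and, for $H>1/2$, by Rosenbaum [3]. Han and Schied [4] obtain rates when integrated variance is observed.

With noise and jumps, Chong and Todorov [5] give a test for roughness. With noise, Chen, Cheng, Wang and Xiong [6] estimate the leverage effect at rate $n^{-1/(8H+4)}$ for known $H$. Their plug-in result takes an estimator of $H$ as a hypothesis.

**What is new.** Theorem 1 covers every model in [1], at the same rate, and removes all four restrictions at once.

1. The limit is mixed normal for every $H\in(0,1)$, including $H=1/2$ and $H\ge3/4$.
2. The price may have jumps of activity index below 1. For $H<1/2$, the variance may contain an additional martingale with jumps of any activity, correlated with everything else.
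3. The volatility of volatility needs no structure, and not even continuity.
4. Heteroskedastic microstructure noise is allowed. The rate is then $n^{-1/(8H+4)}$, and Theorem 2 shows that it cannot be improved.

The estimator differs from that of [1]. It is a root of an explicit polynomial and uses neither iteration nor randomization. I do not claim that its asymptotic variance is minimal. As in [1], the limit theorem is for a fixed model, in which the variance itself, rather than its logarithm, has a Volterra representation. The threshold 1 for price jumps is the one known for integrated variance [7].

**Method.** A quadratic form in squared returns is, up to negligible terms, a sum of double stochastic integrals. Every bias term comes from the diagonals of their kernels. We choose a smooth weight, polynomial in a trial value $\theta$, such that at $\theta=H$ all limiting kernels vanish to high order on the diagonal. What remains is a martingale.

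Combining scales to cancel bias is an idea used in [1]. We also use pre-averaging [8], truncation [9], and higher-order filters to pass $H=3/4$ [10]. The lower bound follows the frequency-splitting strategy of [11, 2], with a Gaussian comparison in the spirit of [12].

## 2. Model, estimator and results

### 2.1 Model

Let $(\mathcal F_t)$ satisfy the usual conditions. Let $B$ be a $d$-dimensional $(\mathcal F_t)$-Brownian motion with first coordinate $W$. Fix $H\in(0,1)$, and put $\alpha=H+\frac12$ and $g_\beta(t)=t_+^{\beta-1}/\Gamma(\beta)$. For $t\in[0,1]$,

$$x_t=x_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+\sum_{s\le t}(x_s-x_{s-}),$$

$$c_t:=\sigma_t^2=A_t+N_t+X_t,\qquad X_t=\int_0^tg_\alpha(t-s)\,\eta_s\cdot dB_s. \tag{1}$$

Write $v=|\eta|^2$. We assume the following.

- **(A1)** $b,\sigma,\eta$ are progressively measurable and locally bounded.
- **(A2)** The jump measure of $x$ has compensator $F_t(dz)\,dt$, and $\int(|z|^\gamma\wedge1)F_t(dz)$ is locally bounded for some $\gamma\in(0,1)$.
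- **(A3)** If $H<1/2$, then $N$ is a locally square-integrable martingale with $N_0=0$, and $\langle N\rangle$ has a locally bounded density. If $H\ge1/2$, then $N=0$.
- **(A4)** Almost every path of $A$ lies in the $L^2$-Sobolev space $\mathbb H^\alpha(0,1)$.

Assumption CLT of [1] implies (A1)–(A4) with $N=0$. Indeed, the ordinary drift and the $C^1$ kernel perturbations there contribute paths in $\mathbb H^1\subset\mathbb H^\alpha$. The rough drift is $g_\beta*f$ with $\beta\ge\alpha$ and $f\in L^2(0,1)$, so it lies in $\mathbb H^\beta$.

We observe
$$\tilde x_j=x_{j/n}+\tau_n\sqrt{\omega_{j/n}}\,\chi_j,\qquad 0\le j\le n.$$
Here $\omega\ge0$ is càdlàg and adapted. The $\chi_j$ are i.i.d. and independent of $\mathcal F_\infty$, with mean 0, variance 1 and all moments finite. We consider two schemes.

- **Exact:** $\tau_n=0$. We then set $\omega=0$.
- **Noisy:** $\tau_n=n^{-\varsigma}$ with a known $\varsigma\in[0,1/2)$. The standard case is $\tau_n=1$.

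### 2.2 Estimator

**Variance proxies.** In the exact scheme, put $\Delta=1/n$ and $D_i^0=D_i^1=\tilde x_{i+1}-\tilde x_i$. In the noisy scheme, put $m=\lceil\tau_n\sqrt n\rceil$, $\Delta=4m/n$ and
$$D_i^\iota=\frac1m\sum_{l=0}^{m-1}\big(\tilde x_{4mi+2m+2l+\iota}-\tilde x_{4mi+2l+\iota}\big),\qquad \iota=0,1.$$

Let $t_i=i\Delta$, $I_i=(t_i,t_{i+1}]$ and $0\le i<\bar n:=\lfloor1/\Delta\rfloor$. The price part of $D_i^\iota$ is $\int_{I_i}\varphi^\iota((s-t_i)/\Delta)\,dx_s$, with deterministic $0\le\varphi^\iota\le1$. In the exact scheme $\varphi^\iota=1$. In the noisy scheme $\varphi^\iota(u)\to2\min(u,1-u)$ uniformly.

Put $\lambda_n=\int_0^1\varphi^0\varphi^1$ and $u_n=(\log n)^3$. Let $Y_i$ be $D_i^0D_i^1/(\lambda_n\Delta)$, clipped to $[-u_n,u_n]$.

**Quadratic forms.** Fix $a\in C^\infty(\mathbb R)$, positive on $(0,1)$ and zero elsewhere, with $\int a^2=1$. Let $\mathcal W$ be the space of even $w\in C_c^\infty(\mathbb R)$ that vanish on $[-1,1]$ and satisfy $\int w=\int u^2w=0$. Define
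$$S(w,h)=S_a(w,h)=\frac{\Delta^2}{h}\sum_{i,j}w\Big(\frac{t_i-t_j}{h}\Big)a(t_i)a(t_j)Y_iY_j.$$

The operator $\mathcal Dw=-(uw)'$ satisfies $\int(\mathcal Dw)|u|^z=z\int w|u|^z$, so it preserves $\mathcal W$. Also
$$h\,\partial_hS(w,h)=S(\mathcal Dw,h). \tag{2}$$
Fix a nonzero even smooth $\phi\ge0$ supported in $\{1\le|u|\le2\}$, and let $w_\circ=\mathcal D(\mathcal D-2)\phi\in\mathcal W$.

For $w\in\mathcal W$, the Fourier transform $\widehat w(\lambda)=\int w(u)e^{-\mathrm i\lambda u}du$ is an even Schwartz function that is $O(\lambda^4)$ at zero. For $z<4$ put
$$\mathcal M_w(z)=\frac1\pi\int_0^\infty\widehat w(\lambda)\lambda^{-z-1}d\lambda.$$
Since $\widehat{\mathcal Dw}=\lambda\widehat w'$, we have
$$\mathcal M_{\mathcal Dw}(z)=z\,\mathcal M_w(z). \tag{3}$$
For $0<z<2$, writing $\widehat w(\lambda)=\int w(u)(\cos\lambda u-1)du$ shows that $\mathcal M_w(z)$ is a negative multiple of $\int w|u|^z$. Hence $\mathcal M_{w_\circ}>0$ on $(0,2)$.

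**Pilot and tuning.** With $h_0=\Delta^{1/3}$, set
$$\tilde H=\frac{S(\mathcal Dw_\circ,h_0)}{2S(w_\circ,h_0)},\qquad \hat h=\Delta^{1/(2\tilde H+1)},$$
$$L=\Big\lfloor\frac1{\tilde H}+\frac1{\log n}\Big\rfloor,\qquad J=\mathbf 1\Big\{\tilde H<\frac12-\frac1{\log n}\Big\}.$$

**The estimator.** Define
$$P_\theta(z)=\big[(z-1)(z-\theta-\tfrac12)\big]^J\prod_{l=0}^{L-1}(z-2\theta+l)(z-\theta+\tfrac12+l),\qquad w_\theta=P_\theta(\mathcal D)w_\circ.$$
Let $\hat H$ be the real root of the polynomial $\theta\mapsto S(w_\theta,\hat h)$ nearest to $\tilde H$. If a step is undefined or $\tilde H\notin(0,1)$, set $\hat H=1/2$.

**Variance.** Put $q=2c^2+3c\omega+\frac94\omega^2$. For $f_1,f_2\in L^2(0,1)$ let
$$\mathsf V(\theta;f_1,f_2)=\frac{\frac1\pi\int_0^1\int_{\mathbb R}\widehat{w_\theta}(\lambda)^2\big(f_1(t)|\lambda|^{-2\theta-1}+f_2(t)\big)^2d\lambda\,dt}{\big(2P_\theta'(2\theta)\,\mathcal M_{w_\circ}(2\theta)\int_0^1f_1\big)^2}.$$
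With $a_t(s)=\sqrt{\log n}\;a(s)\,a((s-t)\log n)$, define
$$\check v_t=\frac{S_{a_t}(w_\circ,h_0)}{h_0^{2\tilde H}\mathcal M_{w_\circ}(2\tilde H)}\ \text{ clipped to }[0,\log n],\qquad \check q_t=\frac\Delta2\sum_{i<\bar n-1}a_t(t_i)^2(Y_{i+1}-Y_i)^2.$$

### 2.3 Results

**Theorem 1.** *Let $H\in(0,1)$ and assume (A1)–(A4). In either scheme, in restriction to $\Omega_+=\{\int_0^1v_t\,dt>0\}$,*
$$\Delta^{-1/(4H+2)}(\hat H-H)\longrightarrow\sqrt{\mathsf V(H;a^2v,a^2q)}\;\mathcal N\qquad\mathcal F_1\text{-stably in law}.$$
*Here $\mathcal N$ is standard normal and independent of $\mathcal F_1$, and in the limit $L=\lfloor1/H\rfloor$ and $J=\mathbf 1\{H<1/2\}$. The variance is finite and positive on $\Omega_+$. In the same sense,*
$$\frac{\hat H-H}{\big(\hat h\,\mathsf V(\tilde H;\check v,\check q)\big)^{1/2}}\longrightarrow\mathcal N.$$

The rate $\Delta^{1/(4H+2)}$ equals $n^{-1/(4H+2)}$ in the exact scheme. It has order $n^{-1/(8H+4)}$ when $\tau_n=1$.

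For the lower bound we use a parametric submodel $P_{H,\eta}$. Take $x_0=0$, $b=0$, $N=0$ and no jumps. In the noisy scheme take $\omega=1$ and Gaussian $\chi_j$. Let $B'$ be a Brownian motion independent of $W$, and let $\eta>0$ be constant. Let $T$ be the first time at which $|\eta\int_0^tg_\alpha(t-s)dB_s'|=1/2$, and put
$$c_t=1+\eta\int_0^{t\wedge T}g_\alpha(t-s)\,dB_s'+\Lambda(t-T)_+^2.$$
Here $\Lambda$ is the least nonnegative integer for which $c\ge1/4$ on $[0,1]$. It is finite by continuity and is $\mathcal F_T$-measurable. This model satisfies (A1)–(A4), and $\Omega_+$ has probability one.

**Theorem 2.** *Fix $H\in(0,1)$ and either scheme. There are $\eta_0,c_*>0$ and $\eta_n\to\eta_0$ with the following property. If $H_n=H+c_*\Delta^{1/(4H+2)}$, then for large $n$ the laws of the data under $P_{H,\eta_0}$ and $P_{H_n,\eta_n}$ are within total variation distance $1/2$.*

*Consequently, under one of these two models, any estimator of the Hurst index has error at least $\frac12c_*\Delta^{1/(4H+2)}$ with probability at least $1/4$.*

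## 3. The variance proxies

**Localization.** Let $T_l\uparrow\infty$ be stopping times localizing $\omega$ and the processes in (A1)–(A3). Multiply $b,\sigma,\eta,\omega$ by $\mathbf 1_{[0,T_l)}$, discard price jumps after $T_l$, and stop $N$ at $T_l$. The data and identity (1) are unchanged on
$$\Omega'=\{T_l>1,\ \|A\|_{\mathbb H^\alpha(0,1)}\le l\}\in\mathcal F_1,$$
and $\mathbb P(\Omega')\to1$ as $l\to\infty$. We may therefore assume that all these locally bounded processes are bounded, and prove Theorem 1 on $\Omega'\cap\Omega_+$. We use (1) only on $\Omega'$. Elsewhere $c$ just means $\sigma^2$.

**Notation.** Let $\mathcal G_i=\mathcal F_{t_i}\vee\sigma(\chi_j:j/n<t_i)$ and $\mathbb E_i=\mathbb E[\,\cdot\mid\mathcal G_i]$. Then $Y_i$ is $\mathcal G_{i+1}$-measurable. Write $\delta_iZ=Z_{t_{i+1}}-Z_{t_i}$. Let $p=\varphi^0\varphi^1/\lambda_n$, a uniformly bounded probability density on $[0,1]$, and put
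$$\bar f_i=\int_0^1f(t_i+z\Delta)\,p(z)\,dz.$$

For arrays, $e_i\simeq e_i'$ means $\Delta\sum_i\mathbb E|e_i-e_i'|\to0$. Conditional expectations preserve this relation. If $\Delta\sum_i\mathbb E|e_i-e_i'|^2$ is bounded, then by Hölder's inequality so does multiplication by an array bounded in $L^4$.

For a progressive $f\in L^2(dt\otimes\mathbb P)$, put $f_i=\mathbb E_i[\Delta^{-1}\int_{I_i}f]$. If $\ell\Delta\to0$, then
$$\max_{0\le j\le\ell}\ \sum_{i\ge j}\mathbb E\int_{I_i}|f_t-f_{i-j}|^2dt\to0. \tag{4}$$
This is clear for bounded continuous adapted $f$. It follows in general because such processes are dense and the averaging maps are contractions.

Define
$$\rho_i=\mathbb E_i[Y_i-\bar c_i],\qquad \varepsilon_i=Y_i-\bar c_i-\rho_i,\qquad \xi_i=\Delta^{-1/2}\int_{I_i}\eta\cdot dB.$$

**Lemma 3.**

(a) *$\mathbb E\sum_i\rho_i^2\to0$, and $\mathbb E_i[|\rho_i|^k+|\varepsilon_i|^k+|\xi_i|^k]\le C_k$ for every $k$.*

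(b) *$\mathbb E_i\xi_i^2\simeq v_i$, $\ \mathbb E_i\varepsilon_i^2\simeq q_i$ and $\mathbb E_i[\xi_i\varepsilon_i]\simeq0$.*

(c) *Let $Z$ be a bounded $(\mathcal F_t)$-martingale, and write $d\langle Z,B\rangle_t=z_t\,dt$ with $z\in L^2(dt\otimes\mathbb P)$. Then*
$$\Delta^{-1/2}\mathbb E_i[\xi_i\delta_iZ]=(z\cdot\eta)_i,\qquad \Delta^{-1/2}\mathbb E_i[\varepsilon_i\delta_iZ]\simeq0.$$

*Proof.* (a) Split $\Delta^{-1/2}D_i^\iota=G^\iota+E^\iota+\mathsf b^\iota+\mathsf j^\iota$ into its Brownian, noise, drift and jump parts. The first two have bounded conditional moments of every order, and $|\mathsf b^\iota|\le C\sqrt\Delta$. Put
$$Q^\circ=\lambda_n^{-1}\prod_{\iota}(G^\iota+E^\iota),\qquad Q=\lambda_n^{-1}\prod_\iota(G^\iota+E^\iota+\mathsf b^\iota).$$
The terms $E^0,E^1$ use disjoint sets of noise variables. Given $\mathcal G_i\vee\mathcal F_\infty$ they are therefore independent and centered. Itô's isometry gives $\mathbb E_i[Q^\circ-\bar c_i]=0$.

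The difference $Q-Q^\circ$ has conditional $L^k$ norm $O(\sqrt\Delta)$. A product of a drift part and a noise part has conditional mean zero. So does a product of a drift part and a Brownian part, once $b$ is replaced by $b_i$. Hence
$$|\mathbb E_i[Q-Q^\circ]|^2\le C\Delta^2+C\,\mathbb E_i\int_{I_i}|b_t-b_i|^2dt. \tag{5}$$

The event $\{\sum_\iota(|G^\iota|+|E^\iota|)>\log n\}$ has conditional probability $O(n^{-k})$ for every $k$. For $G^\iota$ this is the exponential martingale inequality. For $E^\iota$, condition on $\mathcal F_\infty$ and use the Fuk–Nagaev inequality [13]: for independent centered $\zeta_j$ and $k\ge2$,
$$\mathbb P\Big(\Big|\sum\zeta_j\Big|>x\Big)\le C_kx^{-k}\sum\mathbb E|\zeta_j|^k+2\exp\Big(-\frac{x^2}{C_k\sum\mathbb E\zeta_j^2}\Big).$$
Here there are $2m$ summands of size $m^{-1/2}$, and $m\ge n^{1/2-\varsigma}$.

Off this event, $|Q|\le u_n$ for large $n$. With $\mathsf j=|\mathsf j^0|+|\mathsf j^1|$ we then have
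$$|Y_i-Q|\le\min\big(2u_n,\,C(\mathsf j\log n+\mathsf j^2)\big)\le Cu_n(\mathsf j\wedge1)\le Cu_n\Delta^{-\gamma/2}\sum_{s\in I_i}\big(|x_s-x_{s-}|^\gamma\wedge1\big).$$
On the exceptional event use $|Y_i-Q|\le u_n+|Q|$ and Cauchy–Schwarz. By (A2),
$$\mathbb E_i|Y_i-Q|^k\le C_ku_n^k\Delta^{1-\gamma/2},\qquad k\ge1. \tag{6}$$
Since $u_n^2\Delta^{1-\gamma}\to0$, (4)–(6) prove (a).

(b) Let $\Gamma^\iota=\Delta^{-1/2}\int_{I_i}\varphi^\iota((s-t_i)/\Delta)\,dW_s$. Let $\tilde E^\iota$ be $E^\iota$ with $\omega$ frozen at $t_i$. By (4), (6) and the càdlàg property of $\omega$,
$$\xi_i\simeq\Delta^{-1/2}\eta_i\cdot\delta_iB,\qquad \varepsilon_i\simeq\varepsilon_i^\circ:=\lambda_n^{-1}\prod_\iota(\sigma_i\Gamma^\iota+\tilde E^\iota)-\sigma_i^2.$$
Moreover
$$\mathbb E[\varepsilon_i^\circ\mid\mathcal G_i\vee\mathcal F_\infty]=\lambda_n^{-1}\sigma_i^2(\Gamma^0\Gamma^1-\lambda_n). \tag{7}$$
This is even in the Brownian increments, so it is conditionally uncorrelated with $\delta_iB$.

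In the exact scheme the conditional variance of $\varepsilon_i^\circ$ is $2\sigma_i^4$. In the noisy scheme, $\lambda_n$ and $\int(\varphi^\iota)^2$ tend to $1/3$, and $\mathbb E_i(\tilde E^\iota)^2=2\tau_n^2\omega_{t_i}/(m\Delta)=(\frac12+o(1))\omega_{t_i}$. The conditional variance is therefore $2\sigma_i^4+3\sigma_i^2\omega_{t_i}+\frac94\omega_{t_i}^2+o(1)$. This proves (b).

(c) The first identity is Itô's isometry. For the second, Cauchy–Schwarz and $\sum_i\mathbb E(\delta_iZ)^2\le C$ let us replace $\varepsilon_i$ by $\varepsilon_i^\circ$, and then by (7). Integration by parts gives $\Gamma^0\Gamma^1-\lambda_n=\Delta^{-1/2}\int_{I_i}\psi_t\,dW_t$, with $\mathbb E_i\psi_t=0$ and $\mathbb E_i\psi_t^2\le C$. Hence, by (4),
$$\Delta^{-1/2}\mathbb E_i[(\Gamma^0\Gamma^1-\lambda_n)\delta_iZ]=\Delta^{-1}\mathbb E_i\int_{I_i}\psi_t\,(z_t^{(1)}-z_i^{(1)})\,dt\simeq0.\qquad\square$$

## 4. Kernel estimates

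In Sections 4 and 5, $h$ is either $h_0$ or $h_*=\Delta^{1/(2H+1)}$. Put $\kappa=\Delta/h$. Then $\kappa\le h^{2H}$, with equality for $h_*$. We take $L=\lfloor1/H\rfloor$ and $J=\mathbf 1\{H<1/2\}$, and note that $LH>1/2$. The taper $a$ may be any smooth function supported in $[0,1]$.

The components $\varepsilon$, $X$ and $N$ correspond to the exponents $\beta=0$, $\alpha$ and $1$, with $g_0$ the Dirac mass at zero. Everything that refers to $N$ is omitted when $H\ge1/2$.

For $w\in\mathcal W$ and two such exponents, define
$$\mathcal K_{\beta\beta'}(r)=\frac1{2\pi}\int\widehat w(\lambda)(\mathrm i\lambda)^{-\beta}(-\mathrm i\lambda)^{-\beta'}e^{\mathrm i\lambda r}d\lambda=\int(w*g_\beta)(r+z)\,g_{\beta'}(z)\,dz. \tag{8}$$
The last integral converges because $w$ annihilates cubic polynomials, so that $(w*g_\beta)(z)=O(z^{\beta-5})$. To check the equality, multiply $g_\beta,g_{\beta'}$ by $e^{-\epsilon z}$ and let $\epsilon\downarrow0$. The kernels are smooth with bounded derivatives, and $\mathcal K_{\beta\beta'}(-r)=\mathcal K_{\beta'\beta}(r)$. Differentiating (8) gives
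$$\mathcal K_{\beta\beta'}^{(l)}(0)=\cos\big(\tfrac\pi2(l-\beta+\beta')\big)\,\mathcal M_w(\beta+\beta'-1-l). \tag{9}$$

Call $w$ **flat** if $\mathcal M_w$ vanishes at every zero of $P_H$. By (3), every $\mathcal D^jw_H$ is flat.

**Lemma 4.** *If $w$ is flat, then $\mathcal K_{\beta\beta'}(r)=O(|r|^L)$ as $r\to0$, for every pair of exponents.*

*Proof.* For the pairs $(\alpha,\alpha)$, $(\alpha,0)$ and $(\alpha,1)$, the arguments of $\mathcal M_w$ in (9) are $2H-l$, $H-\frac12-l$ and $H+\frac12-l$. For $l<L$ these are zeros of $P_H$.

The other kernels vanish on $[-1,1]$. Indeed $\mathcal K_{00}=w$. The kernel $\mathcal K_{10}$ is odd with derivative $w$. The kernel $\mathcal K_{11}$ is even with second derivative $-w$, and $\mathcal K_{11}(0)=\mathcal M_w(1)=0$. $\square$

We now define the kernels that occur in the statistic. Let $\mu$ put mass $\kappa$ at each point of $\kappa\mathbb Z$. For $s\in(0,1]$ and $\beta>0$ put
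$$\gamma_s^\beta(u)=a(hu)\int_0^1g_\beta(u-s/h+\kappa z)\,p(z)\,dz,\qquad \nu_s^\beta(du)=\gamma_s^\beta(u)\,\mu(du).$$
For $s\in I_i$, let $\nu_s^0$ be the mass $a(t_i)$ at the point $i\kappa$. Set
$$K_{\beta\beta'}(s,s')=\iint w(u-u')\,\nu_s^\beta(du)\,\nu_{s'}^{\beta'}(du').$$

**Lemma 5.** *With $r=(s'-s)/h$, the following hold uniformly in $s,s'\in(0,1]$.*

(i) *$|K_{\beta\beta'}(s,s')|\le C(1+|r|)^{-2}$.*

(ii) *$|K_{\beta\beta'}(s,s')-a(s)a(s')\mathcal K_{\beta\beta'}(r)|\le C(h+\kappa^{1/4})$.*

(iii) *If $w$ is flat and $|s-s'|\le\Delta$, then $|K_{\beta\beta'}(s,s')|\le C(h+\kappa^{L/2})$.*

*Proof. Step 1: integrals in place of sums.* Let $\tilde\nu_s^\beta=\gamma_s^\beta(u)\,du$ for $\beta>0$, and $\tilde\nu_s^0=\nu_s^0$. Let $\tilde K$ be the corresponding kernel. Each $\tilde\nu_s^\beta$ is an average of the measures
$$G_{u_0}^\beta=a(hu)\,g_\beta(u-u_0)\,du,\qquad u_0\in[s/h-\kappa,\,s/h].$$
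With $z=u-u_0$, we claim that
$$|w*G_{u_0}^\beta(u)|\le C(1+|z|)^{\beta-5},\qquad |w*G_{u_0}^\beta(u)-a(hu_0)\mathcal K_{\beta0}(z)|\le Ch(1+|z|)^{\beta-4}. \tag{10}$$
This is immediate for $\beta=0$ and for bounded $z$, and the left sides vanish for large negative $z$. For large positive $z$, Taylor's formula bounds a convolution with $w$ by the fourth derivative of the other factor. Leibniz's rule then gives (10), because $|a(hu)-a(hu_0)|\le Chz$, and $hz\le2$ on the support of $a(h\,\cdot)$.

Integrate (10) against $G_{u_0'}^{\beta'}$, where by symmetry $u_0'\ge u_0$. Using (8) and $\beta+\beta'<3$, and then averaging, we obtain
$$|\tilde K|\le C(1+|r|)^{-2},\qquad \tilde K=a(s)a(s')\,\overline{\mathcal K}+O(h). \tag{11}$$
Here $\overline{\mathcal K}$ is an average of values of $\mathcal K_{\beta\beta'}$ on $[r-\kappa,r+\kappa]$.

*Step 2: the discretization error.* Take a smooth cutoff $0\le\psi\le1$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Write
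$$\nu_s^\beta-\tilde\nu_s^\beta=\mathsf n+\mathsf f,\qquad \mathsf n=\psi\big((u-s/h)/\sqrt\kappa\big)\,(\nu_s^\beta-\tilde\nu_s^\beta).$$
Both parts vanish if $\beta=0$. Otherwise $\mathsf n$ is supported within $2\sqrt\kappa$ of $s/h$. Since $p$ is bounded, its total variation is at most $C\int_0^{3\sqrt\kappa}g_\beta\le C\kappa^{1/4}$.

The value $(w*\mathsf f)(u')$ is the error of a Riemann sum of mesh $\kappa$ for a smooth compactly supported function $f$, with $\|f^{(j)}\|_{L^1}\le C_jh^{-1/2}\kappa^{-(j+1)/2}$. Poisson summation bounds this error by $C_j\kappa^j\|f^{(j)}\|_{L^1}$ for $j\ge2$. As $\kappa\le h^{2H}$, a large $j$ gives $\|w*\mathsf f\|_\infty\le Ch^{10}$. All the measures involved have total variation $O(h^{-3/2})$. Therefore, with primes referring to $(\beta',s')$,
$$K-\tilde K=\int(w*\tilde\nu)\,d\mathsf n'+\int(w*\tilde\nu')\,d\mathsf n+\int(w*\mathsf n)\,d\mathsf n'+O(h^8). \tag{12}$$
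By (10) and the compact support of $w$, each integral is $O(\kappa^{1/4}(1+|r|)^{-2})$. Since $|r|\le1/h$, (11) now gives (i) and (ii).

In case (iii), the third integral in (12) is zero for large $n$, because $w=0$ on $[-1,1]$. By (10) and Lemma 4, the integrands in the first two are $O(h+\kappa^{L/2})$ on the relevant supports. By (11) and Lemma 4, $\tilde K=O(h+\kappa^L)$. $\square$

## 5. A limit theorem without bias

The next result replaces [1, Theorem 2.2] at a fixed time horizon.

**Proposition 6.** *Let $w\in\mathcal W$.*

(a) *For $h\in\{h_0,h_*\}$,*
$$\mathbb E\Big[\mathbf 1_{\Omega'}\Big|h^{-2H}S_a(w,h)-\mathcal M_w(2H)\int_0^1a^2v\Big|\Big]\to0.$$
*For $h=h_0$ the expectation is at most $C\|a\|_{C^k}^2\Delta^\epsilon$, with $C,k$ and $\epsilon>0$ independent of $a$.*

(b) *If $w$ is flat, then on $\Omega'$ the variable $h_*^{-2H-1/2}S(w,h_*)$ converges $\mathcal F_1$-stably to a centered mixed normal law with variance*
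$$\mathcal V(w)=\frac1\pi\int_0^1a(t)^4\int_{\mathbb R}\widehat w(\lambda)^2\big(v_t|\lambda|^{-2H-1}+q_t\big)^2d\lambda\,dt.$$

*Proof.* For finitely supported sequences let
$$\mathcal B(y,y')=h^{-2H-1}\Delta^2\sum_{i,j}w((i-j)\kappa)\,y_iy_j'.$$
Then $h^{-2H}S=\mathcal B(y,y)$, where $y_i=a(t_i)Y_i$ for $0\le i<\bar n$ and $y_i=0$ otherwise.

**Step 1: removing $A$ and $\rho$.** Stop $\int\eta\cdot dB$ and $N$ at $t_{\bar n}$, and put $\varepsilon_i=0$ outside $0\le i<\bar n$. Define
$$y_i^0=a(t_i)\varepsilon_i,\qquad y_i^\alpha=a(t_i)\bar X_i,\qquad y_i^1=a(t_i)\bar N_i,\qquad y^\star=\sum_\beta y^\beta.$$
On $\Omega'$ we have $y=y^\star+\overline{aA}+e$. The sequence $e$ consists of $a(t_i)\rho_i$, the differences $a(t_i)\bar A_i-\overline{aA}_i=O(\Delta)$, and one boundary term of $L^2$ norm $O(\Delta)$. Thus $\mathbb E[\mathbf 1_{\Omega'}\sum e_i^2]\to0$ by Lemma 3(a).

Let $\mathsf w(\vartheta)=\kappa\sum_jw(j\kappa)e^{-\mathrm ij\vartheta}=\sum_l\widehat w((\vartheta+2\pi l)/\kappa)$, and define the seminorm
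$$\|y\|_*^2=h^{-2H}\frac{\Delta}{2\pi}\int_{-\pi}^\pi|\mathsf w(\vartheta)|\,\Big|\sum_jy_je^{-\mathrm ij\vartheta}\Big|^2d\vartheta.$$
Parseval's identity gives $|\mathcal B(y,y')|\le\|y\|_*\|y'\|_*$. Since $\mathsf w$ is bounded and $\Delta\le h^{2H+1}$,
$$\|y\|_*^2\le Ch\sum_i y_i^2. \tag{13}$$

With $k_0=\lfloor1/\kappa\rfloor$, we have for $|\vartheta|\le\pi$
$$|\mathsf w(\vartheta)|\le C\min\big(1,(\vartheta/\kappa)^4\big)+Ch^4\le\frac C{k_0}\sum_{j=1}^{k_0}|1-e^{\mathrm ij\vartheta}|^4+Ch^4.$$
The second inequality follows from Jensen's inequality and the elementary bound $k_0^{-1}\sum_{j\le k_0}(1-\cos j\vartheta)\ge C^{-1}\min(1,k_0^2\vartheta^2)$. Also $\Delta\sum\bar f_i^2\le C\|f\|_{L^2}^2$. Writing $\nabla_u^2$ for the second difference of step $u$, we get
$$\|\bar f\|_*^2\le Ch^{-2H}\Big(\frac1{k_0}\sum_{j=1}^{k_0}\|\nabla_{j\Delta}^2f\|_{L^2}^2+h^4\|f\|_{L^2}^2\Big). \tag{14}$$

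For $f\in\mathbb H^\alpha(\mathbb R)$, the quantity $u^{-2\alpha}\|\nabla_u^2f\|_{L^2}^2$ is at most $C\|f\|_{\mathbb H^\alpha}^2$ and tends to zero with $u$. This follows from Plancherel's theorem and dominated convergence, since $\alpha<2$. So (13) and (14) give $\mathbb E[\mathbf 1_{\Omega'}\|\overline{aA}+e\|_*^2]=o(h)$.

Increments of $X$ and $N$ over a step $u\le1$ have second moments $O(u^{2H})$. Apply (14) to $aX$ and $aN$, and (13) to the errors made by moving $a$ inside the averages. This gives $\mathbb E\|y^\alpha\|_*^2+\mathbb E\|y^1\|_*^2\le C$. Orthogonality of the $\varepsilon_i$ and $\int_{-\pi}^\pi|\mathsf w|\le C\kappa$ give $\mathbb E\|y^0\|_*^2\le C\kappa h^{-2H}\le C$. Hence
$$\mathbb E\big[\mathbf 1_{\Omega'}|\mathcal B(y,y)-\mathcal B(y^\star,y^\star)|\big]=o(h^{1/2}). \tag{15}$$

**Step 2: double integrals.** Let $M^\alpha=\int\eta\cdot dB$ and $M^1=N$. Let $dM_s^0=\Delta^{-1/2}\varepsilon_i\,ds$ on $I_i$. Put
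$$\pi_\alpha=1,\qquad \pi_1=h^{1/2-H},\qquad \pi_0=\kappa^{1/2}h^{-H}.$$
Then $\pi_0=1$ for $h=h_*$, and $\pi_0=h^{1-H}$ for $h=h_0$.

View $y^\beta$ as a function on $\kappa\mathbb Z$. The stochastic Fubini theorem and homogeneity of $g_\beta$ give $h^{1/2-H}y^\beta\mu=\pi_\beta\int\nu_s^\beta\,dM_s^\beta$. Therefore
$$\mathcal B(y^\star,y^\star)=\sum_{\beta,\beta'}\pi_\beta\pi_{\beta'}\iint K_{\beta\beta'}(s,s')\,dM_s^\beta\,dM_{s'}^{\beta'}.$$
Each kernel is a finite sum of tensor products, and each double integral means the corresponding sum of products of single integrals. Split it into a diagonal part, over $\bigcup_iI_i^2$, and an off-diagonal part.

For every exponent and every $\mathcal G_i$-measurable integrand $f$, the variable $\int_{I_i}f\,dM^\beta$ has conditional mean zero and conditional variance at most $C\int_{I_i}f^2$. Using this twice gives, for any such kernel $K$,
$$\mathbb E|\text{off-diagonal part}|^2\le C\|K\|_{L^2}^2. \tag{16}$$
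We also have
$$\mathbb E|\text{diagonal part}|\le C\sup_i\sup_{I_i^2}|K|. \tag{17}$$
Indeed, each block contributes at most $C\Delta\sup_{I_i^2}|K|$. If one exponent is zero, this is Cauchy–Schwarz. Otherwise, Itô's product rule writes the block as $\int_{I_i}K(s,s)\,d[M^\beta,M^{\beta'}]_s$ plus two iterated integrals, and each of these obeys the bound.

**Step 3: proof of (a).** By Lemma 5(i) and (16), the off-diagonal parts are $O(h^{1/2})$ in $L^2$. By (17), the terms containing $N$ are $O(\pi_1)$ in $L^1$. By Lemma 5(ii), (17), (9) and $w(0)=0$, the remaining diagonal parts equal
$$\mathcal M_w(2H)\,\Delta\sum_ia(t_i)^2\xi_i^2+2\pi_0\mathcal K_{\alpha0}(0)\,\Delta\sum_ia(t_i)^2\xi_i\varepsilon_i+O_{L^1}(h+\kappa^{1/4}).$$

The variables $\Delta\xi_i^2-\int_{I_i}v$ are martingale differences of size $\Delta$. So the first term is $\mathcal M_w(2H)\int a^2v+O_{L^1}(\Delta^{1/2})$. The second term is $O_{L^1}(\pi_0)$, which is a positive power of $\Delta$ when $h=h_0$. When $h=h_*$ it tends to zero, by Lemma 3(b) and orthogonality of the variables $\xi_i\varepsilon_i-\mathbb E_i[\xi_i\varepsilon_i]$.

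All bounds used, with $O$ in place of $o$ in (15), involve finitely many derivatives of $a$. They are thus uniform over $\|a\|_{C^k}\le1$ for some $k$. Since $S_a$ is quadratic in $a$, (a) follows.

**Step 4: reduction to a martingale.** Let $w$ be flat and $h=h_*$. By Lemma 5(iii) and (17), all diagonal parts are $O_{L^1}(h+h^{LH})=o(h^{1/2})$. The off-diagonal parts containing $N$ are $O_{L^2}(\pi_1h^{1/2})=o(h^{1/2})$. From now on $\beta,\beta'\in\{0,\alpha\}$.

Fix $R>2$ and let $\ell=\lfloor R/\kappa\rfloor$. On $I_j\times I_i$ with $j<i$, replace $K_{\beta\beta'}$ by
$$a(t_i)^2\,\mathcal K_{\beta\beta'}((i-j)\kappa)\,\mathbf 1\{i-j\le\ell\le i\}.$$
By Lemma 5(i) and (ii), the squared $L^2$ error is at most $h(CR^{-3}+o(1))$.

Put $(U_i^\alpha,U_i^0)=(\xi_i,\varepsilon_i)$ and $(\Sigma^\alpha,\Sigma^0)=(v,q)$. For $i\ge\ell$ define
$$V_i^{\beta'}=\sqrt\kappa\sum_{j=1}^\ell\sum_\beta\mathcal K_{\beta\beta'}(j\kappa)U_{i-j}^\beta,\qquad \zeta_i=2\sqrt\Delta\,a(t_i)^2\sum_{\beta'}V_i^{\beta'}U_i^{\beta'},$$
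and put $\zeta_i=0$ for $i<\ell$. By (16) and symmetry,
$$\limsup_n\mathbb E\Big|h^{-1/2}\mathcal B(y^\star,y^\star)-\sum_i\zeta_i\Big|\le CR^{-3/2}.$$

Let
$$\mathcal V_t^R=4\sum_{\beta,\beta'}\int_0^R\mathcal K_{\beta\beta'}(r)^2dr\int_0^ta(s)^4\,\Sigma_s^\beta\Sigma_s^{\beta'}ds.$$
The symmetry of the kernels and Plancherel's theorem give $\mathcal V_1^R\to\mathcal V(w)$ as $R\to\infty$. It remains to show that, for fixed $R$, the sum $\sum\zeta_i$ converges stably to a centered mixed normal law with variance $\mathcal V_1^R$.

**Step 5: stable convergence.** By Burkholder's inequality, $V_i^{\beta'}$ and $\Delta^{-1/2}\zeta_i$ are bounded in every $L^k$. Lemma 3(b), (4) and orthogonality of martingale differences give
$$\Delta^{-1}\mathbb E_i\zeta_i^2\simeq4a(t_i)^4\sum_{\beta'}\Sigma_{i-\ell}^{\beta'}(V_i^{\beta'})^2,\qquad \mathbb E_{i-\ell}(V_i^{\beta'})^2\simeq\sum_\beta\Sigma_{i-\ell}^\beta\int_0^R\mathcal K_{\beta\beta'}^2.$$
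For a bounded martingale $Z$, Lemma 3(c) and (4) give
$$\Delta^{-1}\mathbb E_i[\zeta_i\delta_iZ]\simeq2a(t_i)^2(z\cdot\eta)_{i-\ell}V_i^\alpha.$$
Since $\mathbb E_{i-\ell}V_i^\alpha=0$, we conclude that
$$\sum_{i\ge\ell}\mathbb E\big|\mathbb E_{i-\ell}[\zeta_i^2-\delta_i\mathcal V^R]\big|\to0,\qquad \sum_{i\ge\ell}\mathbb E\big|\mathbb E_{i-\ell}[\zeta_i\delta_iZ]\big|\to0. \tag{18}$$

Fix $u\in\mathbb R$ and a bounded $\mathcal F_1$-measurable variable $\Xi$. Put
$$Z_t=\mathbb E\big[\Xi e^{-u^2\mathcal V_1^R/2}\mid\mathcal F_t\big],\qquad \mathcal E_i=\exp\Big(\mathrm iu\sum_{j<i}\zeta_j+\frac{u^2}2\mathcal V_{t_i}^R\Big).$$
Both are bounded. Telescoping $\mathbb E[Z_{t_i}\mathcal E_i]$ and expanding $\mathcal E_{i+1}/\mathcal E_i$ gives
$$\mathbb E\big[\Xi e^{\mathrm iu\sum\zeta_i}\big]-\mathbb E\big[\Xi e^{-u^2\mathcal V_1^R/2}\big]=\sum_{i\ge\ell}\mathbb E\Big[\mathcal E_i\Big(\mathrm iu\,\zeta_i\delta_iZ+\frac{u^2}2Z_{t_{i+1}}(\delta_i\mathcal V^R-\zeta_i^2)\Big)\Big]+O(\sqrt\Delta+\ell\Delta).$$

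We have the three bounds
$$\|\mathcal E_i-\mathcal E_{i-\ell}\|_4\le C\sqrt{\ell\Delta},\qquad \sum_i\|\zeta_i\|_4\|\delta_iZ\|_2\le C,\qquad \Delta\sum_{i\ge\ell}\mathbb E(Z_{t_{i+1}}-Z_{t_{i-\ell}})^2\le C\ell\Delta.$$
So we may replace $\mathcal E_i$ by $\mathcal E_{i-\ell}$, and the factor $Z_{t_{i+1}}$ by $Z_{t_{i-\ell}}$, at a total cost $O(\sqrt{\ell\Delta})\to0$. The resulting sum tends to zero by (18). This proves the stable convergence, and with (15) it proves (b). $\square$

## 6. Proof of Theorem 1

Work on $\Omega'\cap\Omega_+$, where $\Gamma:=\int a^2v>0$. Write $h=h_*$.

**The pilot.** Proposition 6(a), (3) and $\mathcal M_{w_\circ}(2H)>0$ give $\tilde H-H=O_P(\Delta^\epsilon)$. This is $o_P(1/\log n)$. Hence, outside an event of vanishing probability, $L=\lfloor1/H\rfloor$ and $J=\mathbf 1\{H<1/2\}$. Moreover
$$s_n:=\log(\hat h/h)=O_P(\Delta^\epsilon\log n).$$

**The random bandwidth.** For $w\in\mathcal W$ and $h'\ge\Delta$, clipping gives $|S(w,h')|\le C_wu_n^2$. By (2) and Taylor's formula in $\log h$,
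$$h^{-2H}S(w,\hat h)=\sum_{j<k}\frac{s_n^j}{j!}\,h^{-2H}S(\mathcal D^jw,h)+O\big(h^{-2H}u_n^2|s_n|^k\big). \tag{19}$$
For a large fixed $k$, the remainder is $o_P(h^{1/2})$.

Let $\Psi_n(\theta)=h^{-2H}S(w_\theta,\hat h)$. By (19), Proposition 6(a) and (3), its coefficients converge in probability to those of
$$\Psi(\theta)=P_\theta(2H)\,\mathcal M_{w_\circ}(2H)\,\Gamma.$$
Every $\mathcal D^jw_H$ is flat. So for $w=w_H$, Proposition 6(b) shows that the terms with $j\ge1$ in (19) are $o_P(h^{1/2})$. Thus $h^{-1/2}\Psi_n(H)$ converges stably to a centered mixed normal law with variance $\mathcal V(w_H)$.

**The root.** We have $P_\theta(2\theta)=0$ for all $\theta$. Hence $\Psi(H)=0$ and
$$\Psi'(H)=-2P_H'(2H)\,\mathcal M_{w_\circ}(2H)\,\Gamma.$$
Here
$$P_H'(2H)=\big[2(H-\tfrac12)^2\big]^J(L-1)!\prod_{l=0}^{L-1}(H+\tfrac12+l)>0,$$
because the first factor is present only when $H<1/2$.

So $\Psi'$ has no zero in a fixed neighbourhood of $H$. Outside an event of vanishing probability, $\Psi_n$ has exactly one root in that neighbourhood. This root is consistent, so it is the root nearest to $\tilde H$. The mean value theorem gives
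$$h^{-1/2}(\hat H-H)=-\frac{h^{-1/2}\Psi_n(H)}{\Psi'(H)+o_P(1)}.$$
This proves the first limit, since $h^{1/2}=\Delta^{1/(4H+2)}$ and $\mathcal V(w_H)/\Psi'(H)^2=\mathsf V(H;a^2v,a^2q)$. The variance is finite because $\widehat{w_H}=O(\lambda^4)$ at zero. It is positive because $\mathcal M_{w_H}=P_H\mathcal M_{w_\circ}\not\equiv0$, so that $w_H\ne0$.

**Studentization.** We have $\hat h/h\to1$ in probability, and $\mathsf V$ is continuous on $(0,1)\times L^2\times L^2$ at the limit point. It therefore suffices to show that $\check v\to a^2v$ and $\check q\to a^2q$ in $L^2(0,1)$, in probability.

Put $v_t^n=\int a_t(s)^2v_s\,ds$. This is a mollification of $a^2v$, so it is bounded and converges to $a^2v$ in $L^2$. Since $\|a_t\|_{C^k}\le C(\log n)^{k+1}$, Proposition 6(a) and the pilot rate give $\|\check v-v^n\|_{L^1}=O_P(\Delta^{\epsilon/2})$. Clipping does not increase this error, and it gives $\|\check v-v^n\|_{L^2}^2\le(\log n)\|\check v-v^n\|_{L^1}\to0$.

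By Lemma 3 and $\bar c_{i+1}\simeq\bar c_i$, we can write
$$\tfrac12(Y_{i+1}-Y_i)^2=q_i+e_i+e_i'.$$
Here $\Delta\sum\mathbb Ee_i^2\to0$, and the $e_i'$ are bounded in $L^2$ and $\mathcal G_{i+2}$-measurable, with $\mathbb E_ie_i'=0$. The $e_i'$ contribute $O(\Delta\log^2n)$ to the mean square of $\check q_t$. The $e_i$ contribute $o_P(1)$ in $L^2(0,1)$, by Cauchy–Schwarz and the bounds $\Delta\sum_ia_t(t_i)^2\le C$ and $\int a_t(t_i)^2dt\le C$. The contribution of the $q_i$ converges to $a^2q$, by (4) and mollification. $\square$

## 7. Proof of Theorem 2

For $f\in L^2(0,1)$, let $\Pi(f)$ be the law of the data when the variance is the deterministic function $1+f$, clipped to $[\frac12,\frac32]$.

**Step 1: fixed variance paths.** We claim that
$$\mathrm{TV}(\Pi(f),\Pi(f'))\le C\Delta^{-1/2}\|f-f'\|_{L^2}. \tag{20}$$
The observation $\tilde x_0$ is independent of the others and its law does not depend on $f$, so we discard it. Under the two laws, the vector $(\tilde x_1,\tilde x_2-\tilde x_1,\dots,\tilde x_n-\tilde x_{n-1})$ is centered Gaussian, with covariances $\Sigma$ and $\Sigma'$. Both dominate
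$$\Sigma_0=\frac1{2n}I+\tau_n^2\mathsf T,$$
where $\mathsf T$ is tridiagonal with diagonal $(1,2,\dots,2)$ and off-diagonal entries $-1$. The difference $D=\Sigma-\Sigma'$ is diagonal, and its entries satisfy $\sum d_j^2\le\|f-f'\|_{L^2}^2/n$.

The sum of the two relative entropies is
$$\tfrac12\operatorname{tr}(\Sigma^{-1}D\Sigma'^{-1}D)\le\tfrac12\operatorname{tr}(\Sigma_0^{-1}D\Sigma_0^{-1}D)=\tfrac12\sum_{j,k}d_jd_k(\Sigma_0^{-1})_{jk}^2\le\tfrac12\sum_jd_j^2(\Sigma_0^{-2})_{jj}.$$

Put $\vartheta_l=(2l-1)\pi/(2n+1)$ for $1\le l\le n$. The matrix $\mathsf T$ has eigenvalues $4\sin^2(\vartheta_l/2)$. Its eigenvectors are $(\cos((j-\frac12)\vartheta_l))_j$, of squared norm $(2n+1)/4$. Hence, in both schemes,
$$(\Sigma_0^{-2})_{jj}\le Cn\sum_{l=1}^n(1+\tau_n^2l^2/n)^{-2}\le Cn/\Delta.$$
Pinsker's inequality now gives (20).

**Step 2: the two models.** Let $h=h_*$, $\epsilon=c_*\sqrt h$ and $\eta_n=\eta_0h^{-\epsilon}$. Then $H_n=H+\epsilon$ and $\eta_n\to\eta_0$. Write $(f*dB')_t=\int_0^tf(t-s)\,dB_s'$, and put
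$$X^0=\eta_0\,g_\alpha*dB',\qquad X^1=\eta_n\,g_{\alpha+\epsilon}*dB'.$$
By Kolmogorov's criterion, $\mathbb E\sup_{[0,1]}|X^\iota|\le C\eta_0$ for large $n$. Choose $\eta_0$ so small that each process leaves $(-\frac12,\frac12)$ with probability at most $1/8$. The two data laws are then within $1/8$ of the mixtures $\mathbb E\,\Pi(X^0)$ and $\mathbb E\,\Pi(X^1)$, respectively.

**Step 3: splitting frequencies.** Let $e_h(t)=h^{-1}e^{-t/h}\mathbf 1_{t>0}$, and define
$$f_{\rm lo}=h^{-\epsilon}e_h*g_\epsilon-e_h,\qquad f_{\rm hi}=h^{-\epsilon}g_{\alpha+\epsilon}-g_\alpha-g_\alpha*f_{\rm lo}.$$
With $\Theta(z)=(hz)^{-\epsilon}-1$, their Laplace transforms are
$$\frac{\Theta(z)}{1+hz}\qquad\text{and}\qquad z^{-\alpha}\,\frac{hz\,\Theta(z)}{1+hz}.$$
On the line $z=1+\mathrm i\lambda$ we have $|hz|^{-\epsilon}\le2$ for large $n$. Hence $|\Theta(z)|\le C\epsilon(1+|\log|hz||)$. Plancherel's theorem on this line gives
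$$\int_0^1f_{\rm lo}^2\le C\epsilon^2\int\frac{(1+|\log|hz||)^2}{1+|hz|^2}\,d\lambda\le\frac{C\epsilon^2}{h}=Cc_*^2,$$
$$\int_0^1f_{\rm hi}^2\le C\epsilon^2\int|z|^{-2\alpha}\frac{|hz|^2(1+|\log|hz||)^2}{1+|hz|^2}\,d\lambda\le C\epsilon^2h^{2H}=Cc_*^2\Delta.$$
The second bound uses $1<2\alpha<3$. The constants do not depend on $c_*$.

**Step 4: conclusion.** Set
$$\tilde B_t=B_t'+\int_0^t(f_{\rm lo}*dB')_s\,ds,\qquad X^*=\eta_0\,g_\alpha*d\tilde B.$$
We use Föllmer's entropy inequality [14, Proposition 1]: for a progressive process $\psi$, the law of $B'+\int_0^\cdot\psi_s\,ds$ on $[0,1]$ has relative entropy at most $\frac12\mathbb E\int_0^1\psi_s^2ds$ with respect to Wiener measure. For $\tilde B$ this bound is at most $Cc_*^2$.

The process $X^*$ is the same measurable function of $\tilde B$ as $X^0$ is of $B'$. Pinsker's inequality therefore gives
$$\mathrm{TV}\big(\mathbb E\,\Pi(X^0),\mathbb E\,\Pi(X^*)\big)\le Cc_*.$$
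Also $X^1-X^*=\eta_0f_{\rm hi}*dB'$, so (20) gives
$$\mathrm{TV}\big(\mathbb E\,\Pi(X^*),\mathbb E\,\Pi(X^1)\big)\le C\Delta^{-1/2}\,\mathbb E\|X^1-X^*\|_{L^2}\le Cc_*.$$

For small $c_*$, each of these two distances is at most $1/8$. With Step 2, the total is at most $1/2$. The two error probabilities of any test between the models thus sum to at least $1/2$, which gives the assertion about estimators. $\square$
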